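# A short proof of the boundedness of minimizing measures for non-local energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carazzato and Pratelli proved an $L^\infty$ bound for probability measures minimizing an interaction energy whose radial kernel is subharmonic near the origin. They assume either that the support is convex or that the kernel is subharmonic everywhere away from the origin. We give a short, self-contained proof of their theorem. It shows more: unless the kernel is constant near the origin, every minimizer is bounded by an explicit constant, without either assumption. The idea is to mollify the measure with a function that is subharmonic away from the origin, so that the mollified density is controlled by its values on the support.

## 1. Introduction

Let $N\ge1$. Let $\mathcal P$ be the class of probability measures on $\mathbb R^N$, and $\mathcal P_{\rm rad}$ the subclass of radial ones. We study minimizers of
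$$
\mathcal E(\mu)=\iint W(x-y)\,d\mu(x)\,d\mu(y),\qquad W(x)=g(|x|).
$$
The **standing assumptions** are
$$
0\le W\in L^1_{\rm loc}(\mathbb R^N),\quad g\in C^2(0,\infty),\quad g(0)=\lim_{t\searrow0}g(t)\in[0,\infty],\quad \lim_{t\to\infty}g(t)=\infty .
$$
We write $B_t(x)$ for an open ball and $B_t=B_t(0)$. Its volume is $|B_t|$ and its surface area is $|\partial B_t|$, with $|\partial B_t|=2$ if $N=1$. The symbol $\Delta W$ denotes the classical Laplacian on $\mathbb R^N\setminus\{0\}$.

### Known results

The following is the main theorem of Carazzato and Pratelli [4].

**Theorem B.** *Assume that, for some $r_0>0$, $W$ is subharmonic in $B_{r_0}\setminus\{0\}$, and that $g$ is nonincreasing and $g'$ is nondecreasing on $(0,r_0)$. Then there is $M=M(N,g)$ such that $\|\mu\|_{L^\infty}\le M$ in each of the following cases:*

1. *for every minimizer $\mu$ in $\mathcal P$ or $\mathcal P_{\rm rad}$ with convex support, if*
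$$\limsup_{t\searrow0}|g'(t)|\,t^N>0;\tag{1}$$
2. *for every minimizer $\mu$ in $\mathcal P_{\rm rad}$ (and in $\mathcal P$ if $N=1$), if $W$ is subharmonic in $\mathbb R^N\setminus\{0\}$, strictly so in a punctured ball about the origin, and (1) holds;*
3. *for at least one minimizer $\mu$ in $\mathcal P_{\rm rad}$ (and in $\mathcal P$ if $N=1$), if $W$ is subharmonic in $\mathbb R^N\setminus\{0\}$.*

The proof in [4] is the only one I know of in this generality. It mollifies $\mu$ and uses two different estimates, according to whether the maximum of the mollified density lies deep inside the support or near its boundary. The boundary estimate needs convexity and (1). Case 2 then requires a geometric proof that the support is a ball. Case 3 requires a family of perturbed minimization problems and a lemma on approximating measures in energy.

Earlier, Carrillo, Delgadino and Mellet [5] proved boundedness of compactly supported local minimizers when $W$ is a Newtonian or more singular Riesz kernel plus a suitably regular perturbation. They use the regularity theory of the classical and fractional obstacle problems. Recently, Bullion-Gauthier and Xiao [2] used variational inequalities to obtain $L^2$ densities for anisotropic Coulomb kernels with an external potential. Neither result covers the general kernels of Theorem B.

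### What is new

We derive Theorem B from a single estimate.

**Theorem 1.** *Suppose that, for some $r>0$,*
$$\Delta W\ge0\ \text{ in }B_r\setminus\{0\},\qquad g'(r)<0.$$
*Then every minimizer $\mu$ in $\mathcal P$ or in $\mathcal P_{\rm rad}$ is absolutely continuous, and*
$$
\|\mu\|_{L^\infty}\le\frac{\max_{r\le|z|\le D}\,(\Delta W(z))_+}{|\partial B_r|\,|g'(r)|}.\tag{2}
$$
*Here $D\ge r$ is any upper bound for the diameter of $\operatorname{spt}\mu$. That diameter is bounded in terms of $N$ and $g$ only.*

Thus convexity of the support, condition (1), global subharmonicity and radial symmetry of $\mu$ are all unnecessary. The proof makes no distinction between interior and boundary points, uses nothing about the shape of the support, and involves no auxiliary minimization problem.

Sections 2 and 3 contain two classical facts, with full proofs. The new argument is in Section 4, and Theorem B is deduced in Section 5. We use only basic measure theory, distributional derivatives, and the maximum principle for continuous subharmonic functions.

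**Credit.** The idea of examining the maximum of a mollified density, and of separating short-range from long-range interactions, comes from [4]. Lemma 2 is standard; see [1, 3, 4, 8]. Lemma 3 is the Maria–Frostman maximum principle (compare [6, Theorem 1.10]), with its classical proof adapted to our mollifier. Identity (7) below is related to Shu's representation of subharmonic kernels by Newtonian ones [7, Section 2].

## 2. Existence and first variation

**Lemma 2.** *Under the standing assumptions, minimizers exist both in $\mathcal P$ and in $\mathcal P_{\rm rad}$. Let $\mu$ be one, and put $S=\operatorname{spt}\mu$, $\psi=W*\mu$ and $E=\mathcal E(\mu)$. Then $\operatorname{diam}S$ is bounded in terms of $N$ and $g$, and*
$$
\psi=E\ \ \mu\text{-a.e.},\qquad \psi\le E\ \text{ on }S,\qquad \psi\ge E\ \text{ Lebesgue-a.e.}\tag{3}
$$

*Proof.* Let $E_0$ be $1$ plus the energy of the uniform distribution on $B_1$. Choose $R$ with $g\ge3E_0$ on $[R,\infty)$. If $\nu\in\mathcal P$ and $W*\nu(x)\le E_0$, then $\nu(B_R(x))\ge2/3$. Any two such balls meet, so
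$$
\operatorname{diam}\{W*\nu\le E_0\}\le2R.\tag{4}
$$

Take a minimizing sequence $\mu_n$ with $\mathcal E(\mu_n)\le E_0$, and points $x_n$ with $W*\mu_n(x_n)\le E_0$. In $\mathcal P$ we translate so that $x_n=0$. In $\mathcal P_{\rm rad}$ the point $-x_n$ satisfies the same inequality, so $|x_n|\le R$ by (4). In both cases $(\mu_n)$ is tight, because $g\to\infty$. A subsequential weak limit lies in the same class, and it is a minimizer by lower semicontinuity of $\mathcal E$.

Now let $\mu$ be any minimizer. Suppose that $A=\{\psi<E\}\cap B_n$ has positive $\mu$-measure or positive Lebesgue measure for some $n$. Let $\nu$ be the normalized restriction of that measure to $A$. Then $\nu$ has finite energy, is radial if $\mu$ is, and satisfies $\int\psi\,d\nu<E$. Hence, for small $t>0$,
$$
\mathcal E\big((1-t)\mu+t\nu\big)=(1-t)^2E+2t(1-t)\int\psi\,d\nu+t^2\mathcal E(\nu)<E,
$$
a contradiction. So $\psi\ge E$ almost everywhere for both measures.

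Since $\int\psi\,d\mu=E$, we get $\psi=E$ $\mu$-a.e. The set $\{\psi\le E\}$ is closed by Fatou's lemma, so it contains $S$. Finally, (4) gives $\operatorname{diam}S\le2R$. ∎

## 3. A mollifier with a maximum principle

Let $\Phi(x)=\int_{|x|}^1|\partial B_t|^{-1}dt$ be the fundamental solution, so that $-\Delta\Phi=\delta_0$. For $\rho>0$ define
$$
b=\frac{\mathbf 1_{B_\rho}}{|B_\rho|},\qquad k(x)=\int_{|x|}^\infty\frac{\big(1-(t/\rho)^N\big)_+}{|\partial B_t|}\,dt .
$$
The function $k:\mathbb R^N\to[0,\infty]$ is continuous and radially nonincreasing, vanishes outside $B_\rho$, and is $C^1$ away from the origin. In $B_\rho$ it equals $\Phi(x)+|x|^2/(2N|B_\rho|)$ plus a constant. Therefore $0<\int k<\infty$, and for some constant $C$,
$$
-\Delta k=\delta_0-b,\qquad k(x/2)\le C\big(1+k(x)\big).\tag{5}
$$
Our mollifier is $k/\int k$.

**Lemma 3.** *If $\mu\in\mathcal P$ has compact support $S$ and $k*\mu\le U<\infty$ on $S$, then $k*\mu\le U$ on $\mathbb R^N$.*

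*Proof.* By (5) and dominated convergence, for each $x\in S$,
$$
\tau_j(x):=\int\Big(k\big(\tfrac{x-y}2\big)-j\Big)_+d\mu(y)\longrightarrow0\qquad(j\to\infty).
$$
By Egorov's theorem there are nonempty compact sets $K_1\subset K_2\subset\dots\subset S$, with $\mu(K_n)\to1$, on each of which the convergence is uniform. Let $\mu_n=\mu|_{K_n}$.

Given $x\in\mathbb R^N$, let $x'$ be a nearest point of $K_n$. Then $|x-y|\ge|x'-y|/2$ for all $y\in K_n$, so
$$
0\le k*\mu_n(x)-\min(k,j)*\mu_n(x)\le\tau_j(x').
$$
Thus $k*\mu_n$ is a uniform limit of continuous functions, and so is continuous. It has compact support, and by (5) it is subharmonic outside $K_n$. The ordinary maximum principle gives $k*\mu_n\le\max_{K_n}k*\mu_n\le U$. Let $n\to\infty$ and use monotone convergence. ∎

## 4. Proof of Theorem 1

Let $\mu$, $S$, $\psi$ be as in Lemma 2. Fix $\rho>0$ and put $u=k*\mu$. Since $W*b$ is continuous and $S$ is compact, (3) gives
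$$
\psi\le\psi*b<\infty\quad\text{on }S.\tag{6}
$$
Define the flux $m(t)=-|\partial B_t|\,g'(t)$. By the divergence theorem,
$$
\int_{s<|z|<t}\Delta W\,dz=m(s)-m(t)\qquad(0<s<t).
$$
Hence $m$ is nonincreasing on $(0,r]$. By assumption, $m(r)>0$.

**Step 1: an identity for the kernel.** For $0<\varepsilon<r$, let $W_\varepsilon=W$ outside $B_\varepsilon$, and
$$
W_\varepsilon(x)=g(\varepsilon)+\int_{|x|}^\varepsilon\frac{m(\varepsilon)}{|\partial B_t|}\,dt\qquad\text{for }x\in B_\varepsilon .
$$
The same formula with $m(t)$ in place of $m(\varepsilon)$ gives $W(x)$. Therefore $0\le W_\varepsilon\le W$, and
$$
W*b\le W_\varepsilon*b+\eta_\varepsilon,\qquad\text{where}\quad\eta_\varepsilon:=\frac1{|B_\rho|}\int_{B_\varepsilon}W\longrightarrow0\quad(\varepsilon\to0).
$$
The function $W_\varepsilon$ is $C^1$ across $\partial B_\varepsilon$, and in $B_\varepsilon$ it equals $m(\varepsilon)\Phi$ plus a constant. So, as distributions,
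$$
-\Delta W_\varepsilon=m(\varepsilon)\delta_0-J_\varepsilon,\qquad J_\varepsilon:=\mathbf 1_{\{|z|>\varepsilon\}}\,\Delta W\in L^\infty_{\rm loc}.
$$
Since $k$ has compact support, $(-\Delta W_\varepsilon)*k=W_\varepsilon*(-\Delta k)$. By (5), this reads
$$
m(\varepsilon)\,k+W_\varepsilon*b=W_\varepsilon+J_\varepsilon*k.\tag{7}
$$
Both convolutions in (7) are finite continuous functions, and $k$ and $W_\varepsilon$ are continuous with values in $[0,\infty]$. Hence (7) holds at every point. Consequently
$$
m(\varepsilon)\,k+W*b\le W+J_\varepsilon*k+\eta_\varepsilon\quad\text{on }\mathbb R^N.
$$
Convolving with $\mu$ and using (6), we obtain
$$
m(\varepsilon)\,u\le J_\varepsilon*u+\eta_\varepsilon\quad\text{on }S.\tag{8}
$$

**Step 2: taking the supremum.** The function $J_\varepsilon*u$ is bounded on $S$, because $J_\varepsilon$ is locally bounded and $u$ is integrable with compact support. So $U:=\sup_Su$ is finite by (8). By Lemma 3, $u\le U$ on all of $\mathbb R^N$.

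Let $\Lambda_\rho=\max_{r\le|z|\le D+\rho}(\Delta W(z))_+$. If $x\in S$, then $u(x-z)=0$ for $|z|>D+\rho$. Using $\Delta W\ge0$ in $B_r\setminus\{0\}$ and $\int u=\int k$, we get
$$
\begin{aligned}
J_\varepsilon*u(x)&=\int_{\varepsilon<|z|<r}\Delta W(z)\,u(x-z)\,dz+\int_{r\le|z|\le D+\rho}\Delta W(z)\,u(x-z)\,dz\\
&\le\big(m(\varepsilon)-m(r)\big)\,U+\Lambda_\rho\int k .
\end{aligned}
$$
Insert this in (8) and take the supremum over $x\in S$. The terms $m(\varepsilon)U$ cancel, leaving
$$
m(r)\,U\le\Lambda_\rho\int k+\eta_\varepsilon .
$$
Letting $\varepsilon\to0$ with $\rho$ fixed gives
$$
\frac{k}{\int k}*\mu\le\frac{\Lambda_\rho}{m(r)}\quad\text{on }\mathbb R^N.
$$
Now let $\rho\to0$. The left side converges weakly to $\mu$, since $k/\int k$ is a probability density vanishing outside $B_\rho$. The right side converges to $\Lambda_0/m(r)$. Hence $\mu$ is at most $\Lambda_0/m(r)$ times Lebesgue measure, which is (2). ∎

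## 5. Proof of Theorem B

By hypothesis, $g'\le0$ on $(0,r_0)$.

Suppose first that $g'(r)<0$ for some $r\in(0,r_0)$. Minimizers exist in both classes by Lemma 2, and Theorem 1 bounds all of them by a constant depending only on $N$ and $g$. This proves all three cases.

Otherwise $g$ is constant on $[0,r_0]$. Then (1) fails, so only case 3 can occur. In that case $t^{N-1}g'(t)$ is nondecreasing on $(0,\infty)$, by subharmonicity, and it vanishes near $0$. So $g'\ge0$, and every probability measure has energy at least $g(0)$. The uniform distribution on $B_{r_0/2}$ has energy exactly $g(0)$. It is therefore a minimizer in both classes, and we may take $M=1/|B_{r_0/2}|$. ∎

## 6. Remarks

These remarks are not needed for the proofs above.

**The constant is sharp.** Let $N\ge3$ and
$$W(x)=\frac{|x|^{2-N}}{(N-2)|\partial B_1|}+\frac{|x|^2}{2N}.$$
Then $\Delta W=1$ and $m(r)=1-|B_r|$. Letting $r\to0$ in (2) gives $\|\mu\|_{L^\infty}\le1$. Equality holds, because the minimizer is classically known to be the indicator function of a ball of unit volume (see the introduction of [5]).

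**The exceptional kernels are identified exactly.** Under the hypotheses in the first sentence of Theorem B, all minimizers in $\mathcal P$ are bounded if and only if $g$ is not constant near $0$. One direction is Theorem 1.

For the other, let $g$ be constant on $[0,s]$, and take a minimizer $\mu$ and a point $x\in S$. Put $B=B_{s/2}(x)$ and $\sigma=\mu(B)\delta_x-\mu|_B$. Then $\mathcal E(\sigma)=g(0)\,\sigma(\mathbb R^N)^2=0$, and $\int\psi\,d\sigma\le0$ by (3). So $\mu+\sigma$ is a minimizer with an atom at $x$.

**Local minimizers.** Section 4 uses minimality only through the compactness of $S$ and inequality (6) for small $\rho$. For a local minimizer in the $\infty$-Wasserstein distance, there is $\rho_0>0$ such that every $x\in S$ satisfies $\psi(x)\le\psi(y)$ for a.e. $y\in B_{\rho_0}(x)$; see [1, Proposition 1] and [5, Section 2]. This gives (6), so (2) also holds for every compactly supported local minimizer.

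## References

1. D. Balagué, J. A. Carrillo, T. Laurent, G. Raoul, *Dimensionality of local minimizers of the interaction energy*, Arch. Ration. Mech. Anal. 209 (2013), 1055–1088.
2. T. Bullion-Gauthier, K. Xiao, *$L^2$-regularity of minimizers of anisotropic interaction functionals*, arXiv:2609.19181 (2026).
3. J. A. Cañizo, J. A. Carrillo, F. S. Patacchini, *Existence of compactly supported global minimisers for the interaction energy*, Arch. Ration. Mech. Anal. 217 (2015), 1197–1217.
4. D. Carazzato, A. Pratelli, *On the existence and boundedness of minimizing measures for a general form of non-local energies*, Math. Ann. 391 (2025), 4849–4879; arXiv:2205.09412.
5. J. A. Carrillo, M. G. Delgadino, A. Mellet, *Regularity of local minimizers of the interaction energy via obstacle problems*, Comm. Math. Phys. 343 (2016), 747–781.
6. N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.
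7. R. Shu, *Existence of minimizers for interaction energies with external potentials*, arXiv:2509.08761 (2025).
8. R. Simione, D. Slepčev, I. Topaloglu, *Existence of ground states of nonlocal-interaction energies*, J. Stat. Phys. 159 (2015), 972–986.
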